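\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmlog}{\mathbb{G}_{m,\log}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
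\title{Log curves on log abelian varieties:\\ Matsusaka's theorem and its factorial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Over the second Voronoi compactification of $\mathcal A_g$, the universal log abelian variety is locally generated by a log curve. We prove that the genus needed is $g!$ up to a factor $e^{O(g)}$. The lower bound $g!/4^g$ holds in every characteristic. Over the first Voronoi compactification, for $g\ge4$, some fibers receive no nonconstant map from a log curve.
\end{abstract}

\section*{Contents}

\noindent \S\ref{s:main}. Main results

\noindent \S\ref{s:trop}. Tropical curves attached to log curves

\noindent \S\ref{s:rk1}. Monodromies of rank one

\noindent \S\ref{s:low1}. Lower bounds, I

\noindent \S\ref{s:low2}. Lower bounds, II

\noindent \S\ref{s:up}. Construction of generating log curves

\noindent \S\ref{s:smooth}. Families of smooth curves

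\section*{Introduction}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{Primary 14K10; Secondary 14A21, 14H40, 14D06}

By Matsusaka \cite{Ma}, an abelian variety over an algebraically closed field is generated by a curve, and so it is a quotient of a Jacobian. Many questions on abelian varieties are reduced to curves in this way. The curves are obtained as complete intersections, and their genus is at least of the order of $g!$, where $g$ is the dimension. It is an old question how much of this is necessary (\cite{BCV}).

Kajiwara, Kato, and Nakayama described the local moduli of log abelian varieties and proved GAGF for them in \cite{KKN6}. They deduced in \cite{KKN7} that each toroidal compactification of $\mathcal A_g$ carries a universal log abelian variety. We ask here whether Matsusaka's theorem holds for this universal object, and with which genus. Theorem \ref{t:moduli} answers this for the two Voronoi compactifications. The main point is Theorem \ref{t:main}: at the boundary point given by Voronoi's principal cone, a log curve with a nonconstant map to the fiber has genus greater than $g!/4^g$. Complete intersections are therefore optimal up to an exponential factor. Theorem \ref{t:smooth} is a version without log structures, which also bounds the degree of the curve.

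For a very general complex abelian variety of dimension $g\ge4$, Pirola \cite{Pi} proved that every curve has genus greater than $g(g-1)/2$. Engel and Schreieder obtained an exponential lower bound for degrees (see the account in \cite{Alv} Example 4.7). Our bounds are much larger, but they concern curves which exist over the given log base or a Kummer cover of it. A curve on a very general fiber may extend only after the base is blown up. We do not obtain a factorial bound for such curves, so the classical question is not settled here. Remark \ref{r:blowup} says what survives under blow-ups.

The closest earlier work is that of Engel, de Gaay Fortman, and Schreieder \cite{EGS}. They color the edges of a graph by monodromies of rank one, and use the coloring to prove divisibility properties of curve classes. Lemma \ref{l:rk1} and the position map in \ref{position} follow their idea. What is new is that the coloring yields a consistent system of probability distributions, whose entropies can be estimated. Averaging an entropy over all orders of a set is a device known from Radhakrishnan's proof \cite{Ra} of Br\'egman's inequality. Section \ref{s:up} is Matsusaka's argument, carried out on the models of \cite{AN} and \cite{Al}.

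The sections are related by
$\ref{s:trop}\Rightarrow\ref{s:rk1}\Rightarrow\ref{s:low1}\Rightarrow\ref{s:low2}\Rightarrow\ref{s:smooth}$.
The construction in Section \ref{s:up} is independent of them.

\section{Main results}\label{s:main}

\begin{para}
All log schemes are fs, and monoids are written additively. A {\it geometric log point} is a log scheme whose underlying scheme is the spectrum of an algebraically closed field. We write k\'et for Kummer log \'etale.

A {\it log curve} over $S$ is a proper, vertical, integral, log smooth morphism $C\to S$ whose geometric fibers are connected, reduced, and of dimension one. These fibers are nodal curves (\cite{FK}), and their arithmetic genus is the {\it genus} of $C$. The {\it log Jacobian} $J$ of $C$ is a log abelian variety (\cite{MW} Theorem 4.15.7).

Let $A$ be a log abelian variety over $S$ with semiabelian part $G$. A morphism $f\colon C\to A$ is {\it constant} if it factors through $S$. The Lie algebra of $A$ is $\Lie(G)$, so for each geometric point $s$ the differential of $f$ gives a map
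$$f^*\colon \Lie(G_s)^*\to H^0(C_s,\omega^1_{C_s/s}).$$
We say that $f$ {\it generates} $A$ if all these maps are injective. In characteristic $0$ and for trivial log structures, this says that $J\to A$ is surjective.
\end{para}

\begin{para}\label{cone}
Let $s$ be a geometric log point, and put $P=M_s/\cO_s^\times$ and $P^\vee=\Hom(P,\R_{\ge0})$. A log abelian variety $A$ over $s$ corresponds to a log $1$-motif $[Y\to G_{\log}]$ (\cite{KKN2} Theorem 3.4). Let $X$ be the character group of the torus part of $G$. There is a nondegenerate pairing $\langle\;,\;\rangle\colon X\times Y\to P^{\gp}$.

A polarization gives an injection $\phi\colon Y\to X$ with finite cokernel such that
$$b(y,y'):=\langle\phi(y),y'\rangle$$
is symmetric and $b(y,y)\in P$. Put $V=Y\otimes\R$. For $\nu\in P^\vee$, the form $b_\nu:=\nu\circ b$ on $V$ is positive semidefinite. We call
$$\sigma(A)=\{b_\nu\mid \nu\in P^\vee\}$$
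the {\it monodromy cone}. It does not change under a Kummer extension of $s$. We say that it is {\it full} if it spans the space of symmetric bilinear forms on $V$. We say that $A$ is {\it totally degenerate} if $G$ is a torus.
\end{para}

\begin{para}\label{principal}
Let $r\ge2$ and $I=\{0,\ldots,r\}$. Let
$$q=(q_i)_{i\in I}\colon V\to \R^I/\R(1,\ldots,1)$$
be a surjective linear map, and put $a_{ij}=q_i-q_j\in V^*$ for $i\ne j$. The cone
$$\sum_{i<j}\R_{\ge0}\,a_{ij}^2$$
is called a {\it principal cone of rank $r$}. Here $a^2$ denotes the form $(x,x')\mapsto a(x)a(x')$. If $r=\dim V$, this cone is full.

We call it {\it unimodular} if $q$ maps $Y$ isomorphically onto $\Z^I/\Z(1,\ldots,1)$. The unimodular ones are Voronoi's principal cones. They belong to both the first Voronoi fan (the perfect cones) and the second Voronoi fan; see \cite{Na} \S8, \S9.

Put
$$N(r)=\frac{(r-1)!\,r!\,(r+1)!}{(2r)!}=(r+1)\,(r-1)!\binom{2r}{r}^{-1}.$$
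Since $\binom{2r}{r}<4^r$, we have $N(r)>r!/4^r$.
\end{para}

\begin{thm}\label{t:main}
Let $A$ be a polarized log abelian variety of dimension $g\ge2$ over a geometric log point $s$ of any characteristic. Assume that $\sigma(A)$ contains a principal cone of rank $g$. Let $C$ be a log curve of genus $h$ over $s$, with log Jacobian $J$. If there is a nonconstant morphism $C\to A$, or a nonzero homomorphism $J\to A$, then
$$h\ \ge\ 1+\frac{g(g+1)}6\,N(g)\ >\ \frac{g!}{4^g}.$$
\end{thm}

\begin{para}
Fix $n\ge3$. For an admissible fan $\Sigma$, let $S_\Sigma$ be the fine moduli space over $\C$ of principally polarized log abelian varieties of dimension $g$, with level $n$ structure and with local monodromies in $\Sigma$ (\cite{KKN7}). It is the toroidal compactification attached to $\Sigma$. Let $A_\Sigma$ be the universal object.
\end{para}

\begin{thm}\label{t:moduli}
Let $g\ge2$.

\medskip

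$(1)$ Let $\Sigma$ be the second Voronoi fan. K\'et locally on $S_\Sigma$, there is a log curve which generates $A_\Sigma$. Let $h(g)$ be the least integer such that these curves can all be taken of genus at most $h(g)$. Then
$$\frac{g!}{4^g}<h(g)\le 1+2^{g-1}(g-1)\,g!.$$
In particular, $\log h(g)=g\log g+O(g)$.

\medskip

$(2)$ Let $\Sigma$ be the first Voronoi fan, and let $g\ge4$. Then $S_\Sigma$ has a point such that, over any Kummer extension of it, every morphism from a log curve to $A_\Sigma$ is constant.
\end{thm}

For $g\le3$ the two fans coincide, so that (1) applies to both. We prove (2) in \ref{pf2}, Theorem \ref{t:main} in \ref{pfmain}, and (1) in \ref{pf1}.

\section{Tropical curves attached to log curves}\label{s:trop}

This section reduces the lower bounds to a problem on graphs. We keep the notation of \ref{cone}.

Graphs are finite. They may be disconnected and may have loops and multiple edges. For a real $1$-cycle $c$ and an oriented edge $e$, we denote by $c_e$ the coefficient of $e$ in $c$. A sum $\sum_e$ takes each edge once, with an arbitrary orientation.

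\begin{defn}\label{d:trop}
A {\it tropical curve} in $(V,b)$ consists of a graph $\Gamma$, a length $\ell_e\in P-\{0\}$ for each edge $e$, and linear maps
$$z\colon V\to H_1(\Gamma,\R),\qquad \pi\colon H_1(\Gamma,\R)\to V$$
such that
$$\sum_e c_e\,z_e(x)\,\ell_e=b(x,\pi(c))\qquad(x\in V,\ c\in H_1(\Gamma,\R))\leqno(*)$$
in $P^{\gp}\otimes\R$. Here $z_e\in V^*$ is the form $x\mapsto z(x)_e$.

The tropical curve is {\it constant} if $z=0$. It is {\it integral} if $z(Y)\subset H_1(\Gamma,\Z)$ and $\pi(H_1(\Gamma,\Z))\subset Y$. We put $\mu=\pi\circ z\colon V\to V$.
\end{defn}

\begin{para}
Let $C$ be a log curve over $s$, with dual graph $\Gamma$. The first Betti number $b_1(\Gamma)$ is at most the genus of $C$. Each node $e$ has a smoothing parameter $\ell_e\in P-\{0\}$.

We recall three facts (\cite{FK}, \cite{MW}). A section of $M_C^{\gp}/\cO_C^\times$ is given by a value in $P^{\gp}$ on each component and an integral slope along each oriented edge $e$, such that the values at the two ends of $e$ differ by the slope times $\ell_e$. On the normalization of a component, the $\Gm$-torsor of its lifts to $M_C^{\gp}$ has degree equal, up to sign, to the sum of the outgoing slopes. Finally, both lattices of $J$ are $H_1(\Gamma,\Z)$, with the pairing $(c,c')\mapsto\sum_ec_ec'_e\ell_e$.
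\end{para}

\begin{prop}\label{p:trop}
Assume that $A$ is totally degenerate. A nonconstant morphism $C\to A$, or a nonzero homomorphism $J\to A$, gives a nonconstant integral tropical curve in $(V,b)$ whose graph is the dual graph of $C$.
\end{prop}

\begin{pf}
A homomorphism $J\to A$ comes from a morphism of log $1$-motifs. This induces $u\colon X\to H_1(\Gamma,\Z)$ and $\pi\colon H_1(\Gamma,\Z)\to Y$, which are adjoint for the pairings. This is $(*)$ for $z=u\circ\phi$. If $z=0$, then $u=0$, and the map of the semiabelian parts factors through an abelian variety. Its target $G$ is a torus, so it vanishes, and so does $J\to A$.

Now let $f\colon C\to A$ be a morphism. We have $A=\cHom(X,\Gmlog)^{(Y)}/Y$, where $Y$ acts freely. The local lifts of $f$ to $\cHom(X,\Gmlog)$ thus form a $Y$-torsor on $C$. As $Y$ is torsion-free, this torsor is trivial on the normalization $C_v$ of each component. Choose a lift on each $C_v$. It has a value $p_v\in\Hom(X,P^{\gp})$, and a slope $n_e\in\Hom(X,\Z)$ along each edge $e$ leaving $v$.

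The slopes do not depend on the lift, and they change sign with the orientation. The sum of the slopes leaving $v$ is zero, because the lift trivializes the corresponding $\Gm$-torsors on $C_v$. Hence $z(x):=\sum_en_e(\phi(x))\,e$ is a cycle.

Let $e$ go from $v$ to $v'$. At this node the two chosen lifts differ by an element $y_e\in Y$. With a suitable sign,
$$p_{v'}-p_v=\ell_e\,n_e-\langle\;\cdot\;,y_e\rangle .$$
Put $\pi(c)=\sum_ec_ey_e$. Summing this equality along a cycle $c$ gives $(*)$.

Suppose $z=0$. Then $\pi=0$ by $(*)$ and nondegeneracy, so the $Y$-torsor is trivial. Thus $f$ lifts to a homomorphism $X\to H^0(C,M_C^{\gp})$ with zero slopes. Since $C$ is connected and $H^0(C,\cO_C^\times)=\cO_s^\times$, this homomorphism takes values in $M_s^{\gp}$. So $f$ is constant.
\end{pf}

\begin{lem}\label{l:scalar}
If $\sigma(A)$ is full and the tropical curve is nonconstant, then $\mu$ is a nonzero scalar.
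\end{lem}

\begin{pf}
Taking $c=z(x')$ in $(*)$, we get
$$b_\nu(x,\mu(x'))=\sum_e\nu(\ell_e)\,z_e(x)\,z_e(x')\qquad(\nu\in P^\vee).\leqno(**)$$
The right side is symmetric in $x$ and $x'$. By fullness, $\beta(x,\mu(x'))$ is symmetric for every symmetric form $\beta$. For $\beta=a^2$ with $a\in V^*$, this says that $a\circ\mu$ is a multiple of $a$. Hence $\mu$ is a scalar. If $\nu$ is positive on $P-\{0\}$ and $z(x)\neq0$, then $b_\nu(x,\mu(x))>0$. So $\mu\ne0$.
\end{pf}

\section{Monodromies of rank one}\label{s:rk1}

Fix a tropical curve in $(V,b)$. A form of rank one in the monodromy cone determines the direction of every edge to which it gives a positive length.

\begin{lem}\label{l:rk1}
Let $\nu\in P^\vee$, and assume that $b_\nu=a^2$ with $a\in V^*-\{0\}$.

$(1)$ If $\nu(\ell_e)>0$, then $z_e=w_ea$ for some $w_e\in\R$.

$(2)$ For each cycle $c$, we have $\sum_e c_e\,\nu(\ell_e)\,w_e=a(\pi(c))$.

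$(3)$ We have $a\circ\mu=\bigl(\sum_e\nu(\ell_e)\,w_e^2\bigr)\,a$.

\noindent
The sums are over the edges with $\nu(\ell_e)>0$.
\end{lem}

\begin{pf}
If $a(x)=0$, then $\sum_e\nu(\ell_e)z_e(x)^2=0$ by $(**)$. All terms are nonnegative, and (1) follows. Apply $\nu$ to $(*)$ and cancel $a(x)$ to get (2). Then (3) is the case $c=z(x)$.
\end{pf}

\begin{prop}\label{p:none}
Assume that $\sigma(A)$ is full and that $\nu\mapsto b_\nu$ is injective on $\Hom(P^{\gp},\R)$. Let $a_1,\ldots,a_k\in V^*$ be nonzero and pairwise nonproportional, with $a_t^2\in\sigma(A)$ for all $t$. If there is a nonconstant tropical curve, then $a_1^2,\ldots,a_k^2$ are linearly independent.
\end{prop}

\begin{pf}
Write $a_t^2=b_{\nu_t}$ with $\nu_t\in P^\vee$. A relation $\sum_t\gamma_ta_t^2=0$ gives $\sum_t\gamma_t\nu_t=0$. Fix $t$. By Lemma \ref{l:scalar} and Lemma \ref{l:rk1} (3), there is an edge $e$ such that $\nu_t(\ell_e)>0$ and $z_e$ is a nonzero multiple of $a_t$. By Lemma \ref{l:rk1} (1), $\nu_{t'}(\ell_e)=0$ for $t'\ne t$. Evaluating the relation at $\ell_e$ gives $\gamma_t=0$.
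\end{pf}

\begin{para}\label{pf2}
We prove Theorem \ref{t:moduli} (2). Identify $\Hom(Y,\Z)$ with the root lattice $D_g$. This lattice is perfect, so the squares of its roots span a full cone $\sigma$ of the first Voronoi fan. At a point of $S_\Sigma$ corresponding to $\sigma$, the fiber is totally degenerate, and $\nu\mapsto b_\nu$ identifies $P^\vee$ with $\sigma$. This remains true over a Kummer extension.

There are $g(g-1)$ pairs of roots, and $g(g-1)>g(g+1)/2$ for $g\ge4$. So their squares are linearly dependent. Propositions \ref{p:none} and \ref{p:trop} give the assertion.
\end{para}

\section{Lower bounds, I}\label{s:low1}

This section and the next are devoted to the following statement.

\begin{thm}\label{t:graph}
Assume that $\sigma(A)$ contains a principal cone of rank $r\ge2$. Consider a tropical curve in $(V,b)$ for which $\mu$ is invertible.

$(1)$ We have $b_1(\Gamma)\ge1+r(r+1)N(r)/6$.

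$(2)$ If the principal cone is unimodular and the tropical curve is integral, then $\mu$ is the multiplication by an integer $m\ge N(r)$.
\end{thm}

\begin{rem}
The following example may help in reading the proof. Take $Y=\Z^I/\Z(1,\ldots,1)$ and $b=\sum_{i<j}t_{ij}a_{ij}^2$, where $P$ is free on the $t_{ij}$. The hyperplanes $a_{ij}\in\Z$ cut $V/Y$ into $r!$ simplices, one for each cyclic order of $r+1$ particles on a circle. Let $\Gamma$ be the dual graph. To an edge along which $a_{ij}$ increases through an integer, give the length $t_{ij}$ and the form $z_e=a_{ij}$. With $\pi$ induced by $\Gamma\subset V/Y$, this is a tropical curve. It has $b_1(\Gamma)=1+(r-1)\,r!/2$ and $m=(r-1)!$.

Moving the particle $i$ once around the circle gives a cycle of $\Gamma$. We will find such cycles in an arbitrary tropical curve, and use them to insert the particles one at a time.
\end{rem}

\begin{para}\label{reduce}
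We first simplify the graph. Delete the edges with $z_e=0$, and then the isolated vertices. Since each $z(x)$ is a cycle, no vertex of valence one remains. If two different edges meet at a vertex of valence two, their forms $z_e$ agree when they are oriented consecutively. Replace them by one edge, whose length is the sum of their lengths.

These operations preserve $(*)$, the map $\mu$, and integrality, and they do not increase $b_1$. So we may assume that each connected component of $\Gamma$ is either a single loop or has all valences at least three.
\end{para}

\begin{para}\label{color}
Let $I$, $q$, and $a_{ij}$ be as in \ref{principal}. Choose $\nu_{ij}=\nu_{ji}\in P^\vee$ with $b_{\nu_{ij}}=a_{ij}^2$. Choose $x_i\in V$ such that $q(x_i)$ is the class of the $i$-th basis vector. In the unimodular case, $x_i\in Y$.

By Lemma \ref{l:rk1} (3), $a_{ij}\circ\mu=m_{ij}a_{ij}$ with $m_{ij}\ge0$. For distinct $i,j,k$, the only linear relation among $a_{ij},a_{jk},a_{ki}$ is that their sum is zero. Hence all the $m_{ij}$ are equal to one number $m$. We have $m>0$ because $\mu$ is invertible.

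We say that an edge $e$ has {\it color} $\{i,j\}$ if $\nu_{ij}(\ell_e)>0$. In this case $z_e=z_e(x_i)\,a_{ij}\neq0$. So an edge has at most one color. Some edges may have none.
\end{para}

\begin{para}\label{position}
For an oriented edge $e$, define a real $I\times I$ matrix $u(e)$ with zero diagonal by
$$u(e)_{ij}=\nu_{ij}(\ell_e)\,z_e(x_i)\qquad(i\ne j).$$
It is antisymmetric, and $u(e)_{ij}\ne0$ if and only if $e$ has color $\{i,j\}$. By Lemma \ref{l:rk1} (2), we have
$$\sum_ec_e\,u(e)_{ij}=a_{ij}(\pi(c))\leqno(***)$$
for every cycle $c$.

For $K\subset I$, let $\Lambda_K$ be the space of antisymmetric real $K\times K$ matrices modulo those of the form $(y_i-y_j)_{i,j}$ with $y\in\R^K$. By $(***)$, we can attach to each vertex $v$ a {\it position} $p(v)\in\Lambda_I$ so that $p$ increases by the class of $u(e)$ along each oriented edge $e$.

Let $p_K(v)\in\Lambda_K$ be the restriction of $p(v)$. If $e$ has a color which is not contained in $K$, then $p_K$ takes the same value at both ends of $e$. We denote this value by $p_K(e)$.
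\end{para}

\begin{para}
Fix $i\in I$. Orient each edge with $z_e(x_i)\ne0$ so that $z_e(x_i)>0$. Then $z(x_i)$ is a nonnegative circulation. Subtracting directed cycles one after another, we can write it as a finite sum
$$z(x_i)=\sum_L\omega_L\,L\qquad(\omega_L>0),$$
where each $L$ is a simple directed cycle in these edges. If $z(x_i)$ is integral, we take the $\omega_L$ to be integers. We fix such a decomposition for each $i$, and call its members the {\it $i$-lines}.
\end{para}

\begin{lem}\label{l:line}
Let $L$ be an $i$-line.

$(1)$ The color of each colored edge of $L$ contains $i$. Hence, if $i\notin K$, then $p_K$ has a constant value $p_K(L)$ on $L$.

$(2)$ We have $u(e)_{ij}\ge0$ for $e\in L$, and the number $\kappa_L:=\sum_{e\in L}u(e)_{ij}$ does not depend on $j\ne i$.

$(3)$ We have $\sum_L\omega_L\kappa_L=m$, where $L$ ranges over the $i$-lines.

$(4)$ In the situation of Theorem $\ref{t:graph}$ $(2)$, $\kappa_L$ is an integer.
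\end{lem}

\begin{pf}
If $e$ has color $\{j,k\}$ with $i\notin\{j,k\}$, then $z_e(x_i)=0$, so $e$ is not on $L$. This proves (1).

The inequality in (2) comes from the choice of orientation. By $(***)$, the sum in (2) is $a_{ij}(\pi(L))$. By (1) and $(***)$, $a_{jk}(\pi(L))=0$ for $j,k\ne i$. So the sum is independent of $j$. This formula also gives (4). Finally, $\sum_L\omega_L\kappa_L=a_{ij}(\mu(x_i))=m$.
\end{pf}

\begin{para}\label{random}
By Lemma \ref{l:line}, the following rules define probability distributions. A {\it random $i$-line} is equal to $L$ with probability $\omega_L\kappa_L/m$. Given an $i$-line $L$ with $\kappa_L>0$ and an index $j\ne i$, a {\it random $j$-edge of $L$} is equal to $e\in L$ with probability $u(e)_{ij}/\kappa_L$. Such an edge has color $\{i,j\}$.

Let $\lambda_{ij}$ be the distribution of a random $j$-edge of a random $i$-line.
\end{para}

\begin{prop}\label{p:rho}
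$(1)$ We have $\lambda_{ij}=\lambda_{ji}$.

$(2)$ Let $K\subsetneq I$, $i\notin K$, and $j\ne i$. Let $e$ have the distribution $\lambda_{ij}$. Then the distribution $\rho_K$ of $p_K(e)$ depends only on $K$. It is also the distribution of $p_K(L)$ for a random $i$-line $L$.
\end{prop}

\begin{pf}
Let $e$ have color $\{i,j\}$, and orient it so that $z_e(x_i)>0$. Then
$$\lambda_{ij}(e)=\frac1m\sum_{L\ni e}\omega_L\,u(e)_{ij}=\frac1m\,\nu_{ij}(\ell_e)\,z_e(x_i)^2 .$$
This is symmetric in $i$ and $j$, because $z_e(x_j)=-z_e(x_i)$. This proves (1).

In (2), we have $p_K(e)=p_K(L)$ by Lemma \ref{l:line} (1). So the distribution does not depend on $j$. If $i'\notin K$ is another index, take $j=i'$ and apply (1).
\end{pf}

\section{Lower bounds, II}\label{s:low2}

We continue with the notation of Section \ref{s:low1}, and estimate the entropy of $\rho_K$.

\begin{para}\label{entropy}
Let $\xi$ be a random variable with finitely many values, taken with probabilities $\alpha_1,\ldots,\alpha_k$. Its entropy is $H(\xi)=-\sum\alpha_t\log\alpha_t$. By the concavity of the logarithm,
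$$-\log\sum\alpha_t^2\ \le\ H(\xi)\ \le\ \log k.$$
The sum $\sum\alpha_t^2$ is the probability that two independent copies of $\xi$ agree.

We also use that conditioning does not increase entropy. Thus, if $\eta$ is a function of $\xi$ and also a function of another random variable $L$, then
$$H(\xi)-H(\eta)=H(\xi\mid\eta)\ge H(\xi\mid L).$$

For $1\le k\le r$, let $H_k$ be the mean of $H(\rho_K)$ over the subsets $K\subset I$ with $k$ elements. We have $H_1=0$.
\end{para}

The next lemma concerns a single line. It holds however often the colors repeat along the line, and whatever the numbers $u(e)_{ij}$ are.

\begin{lem}\label{l:collision}
Let $L$ be an $i$-line with $\kappa_L>0$, and let $1\le k\le r-1$. Choose uniformly a subset $K\subset I-\{i\}$ with $k$ elements, and put $K'=K\cup\{i\}$. Choose $j,j'\in I-K'$ uniformly and independently. Choose independently a random $j$-edge $e$ and a random $j'$-edge $e'$ of $L$. Then the probability that $p_{K'}(e)=p_{K'}(e')$ is at most
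$$\frac1{r-k}+\frac2{k+1}.$$
\end{lem}

\begin{pf}
The set $I-K'$ has $r-k$ elements, so $j=j'$ with probability $1/(r-k)$. From now on we condition on $j\ne j'$ and on the values of $j$ and $e$. Then $(K,j')$ is uniformly distributed among the pairs formed by a $k$-element subset of $I-\{i,j\}$ and a further element of $I-\{i,j\}$.

List the edges of $L$ in their cyclic order, starting from $e$. For $t\ne i$ and an edge $e''$ of $L$, let $d_t(e'')$ be the sum of $u(\cdot)_{it}$ over the edges listed before $e''$. By Lemma \ref{l:line} (2), the intervals
$$[\,d_t(e''),\ d_t(e'')+u(e'')_{it}\,],$$
for the edges $e''$ of $L$ of color $\{i,t\}$, subdivide $[0,\kappa_L]$.

Choose $y\in[0,\kappa_L]$ uniformly and independently of $(K,j')$. With probability one, $y$ is not an end of any of these intervals. For each $t\ne i$, let $e_t(y)$ be the edge of color $\{i,t\}$ whose interval contains $y$. Then $e_{j'}(y)$ is a random $j'$-edge of $L$, so we may take $e'=e_{j'}(y)$.

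The edges $e_t(y)$ are distinct, and their order in the list defines a total order on $I-\{i\}$. This order does not depend on $(K,j')$. If $t$ precedes $j'$, then $d_t(e')>y$. If $t$ follows $j'$, then $d_t(e')<y$.

The difference $p_{K'}(e')-p_{K'}(e)$ is the class of the antisymmetric matrix which vanishes on $K\times K$ and has the entry $d_t(e')$ at $(i,t)$. This class is zero if and only if $d_t(e')$ is the same for all $t\in K$. In that case, $j'$ must be the first or the last element of $K\cup\{j'\}$. Given $y$ and the set $K\cup\{j'\}$, the element $j'$ is uniformly distributed in this set. So it is the first or the last with probability $2/(k+1)$.
\end{pf}

\begin{prop}\label{p:step}
For $1\le k\le r-1$, we have
$$H_{k+1}-H_k\ \ge\ \log\frac{(k+1)(r-k)}{2r+1-k}.$$
Consequently, $H_r\ge\log N(r)$.
\end{prop}

\begin{pf}
Fix $i$ and a $k$-element subset $K\subset I-\{i\}$, and put $K'=K\cup\{i\}$. Choose a random $i$-line $L$, an independent uniform element $j\in I-K'$, and a random $j$-edge $e$ of $L$.

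Given $j$, the edge $e$ has the distribution $\lambda_{ij}=\lambda_{ji}$, and $j\notin K'$. So $\xi:=p_{K'}(e)$ has the distribution $\rho_{K'}$ by Proposition \ref{p:rho}. Its restriction to $K$ is $p_K(L)$, which has the distribution $\rho_K$ and is a function of $L$.

Let $c(L,K)$ be the probability that two copies of $\xi$, drawn independently on the same line $L$, agree. By \ref{entropy},
$$H(\rho_{K'})-H(\rho_K)\ \ge\ H(\xi\mid L)\ \ge\ -\sum_L\frac{\omega_L\kappa_L}{m}\,\log c(L,K),$$
where the sum is over the $i$-lines with $\kappa_L>0$.

The weights $\omega_L\kappa_L/m$ do not depend on $K$. For each $L$, Lemma \ref{l:collision} bounds the mean of $c(L,K)$ over $K$ by
$$\frac1{r-k}+\frac2{k+1}=\frac{2r+1-k}{(k+1)(r-k)}.$$
Take the mean over $K$, using the convexity of $-\log$, and then the mean over $i$. The left side becomes $H_{k+1}-H_k$, and we get the first assertion. The second follows from
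$$\prod_{k=1}^{r-1}\frac{(k+1)(r-k)}{2r+1-k}=\frac{r!\,(r-1)!\,(r+1)!}{(2r)!}=N(r).\qedhere$$
\end{pf}

\begin{para}
We prove Theorem \ref{t:graph} (1). Let $E_{ij}$ be the number of edges of color $\{i,j\}$. By Proposition \ref{p:rho} (2), we have $\log E_{ij}\ge H(\rho_{I-\{i\}})$. Take the mean over the ordered pairs $(i,j)$, and use the inequality of arithmetic and geometric means. By Proposition \ref{p:step},
$$\sum_{i<j}E_{ij}\ \ge\ \binom{r+1}{2}N(r).$$

An edge of color $\{i,j\}$ lies on an $i$-line with $\kappa_L>0$, and this line carries $r\ge2$ colors. So a connected component which contains a colored edge is not a single loop. By \ref{reduce}, all its valences are at least three. If its first Betti number is $\beta$, it therefore has at most $3(\beta-1)$ edges. Hence $\sum_{i<j}E_{ij}\le3(b_1(\Gamma)-1)$, and (1) follows.
\end{para}

\begin{para}
We prove Theorem \ref{t:graph} (2). Here the $a_{ij}$ span $V^*$, so $\mu$ is the scalar $m$ of \ref{color}. The numbers $\omega_L$ and $\kappa_L$ are integers. By Lemma \ref{l:line} (3), $m$ is an integer, and at most $m$ of the $i$-lines have $\kappa_L>0$. By Proposition \ref{p:rho} (2), $H(\rho_{I-\{i\}})\le\log m$ for every $i$. Hence $\log m\ge H_r\ge\log N(r)$.
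\end{para}

\begin{para}\label{pfmain}
We prove Theorem \ref{t:main}. The hypothesis forces $\dim V=g$. So $A$ is totally degenerate and $\sigma(A)$ is full. Proposition \ref{p:trop} gives a nonconstant tropical curve with $b_1(\Gamma)\le h$, and $\mu$ is invertible by Lemma \ref{l:scalar}. Apply Theorem \ref{t:graph} (1) with $r=g$.
\end{para}

\section{Construction of generating log curves}\label{s:up}

In this section $\Sigma$ is the second Voronoi fan and $g\ge2$. Let $S$ be a scheme k\'et over $S_\Sigma$. Let $A$ be the pullback of $A_\Sigma$, let $G$ be its semiabelian part, and let $U\subset S$ be the open set where the log structure is trivial.

\begin{para}\label{model}
We use Mumford's construction for the Delaunay--Voronoi decomposition (\cite{AN}, \cite{Al}, \cite{Ol} Chapter 3; see \cite{KKN4} and \cite{KKN5} for models). It gives the following. K\'et locally on $S$, there are a model $Z\subset A$ containing the zero section and an effective Cartier divisor $\Theta\subset Z$ with these properties.

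(a) The morphism $Z\to S$ is projective, log smooth, vertical, and saturated, and $Z_U=A_U$.

(b) The group $G$ acts on $Z$ with finitely many orbits in each geometric fiber.

(c) The divisor $\Theta$ is relatively ample and contains no orbit. Over $U$ it defines the principal polarization.

Over a cone $\sigma\in\Sigma$, the fan of $Z$ is formed by the domains of linearity of the function $(\beta,l)\mapsto\min_{y\in Y}(\beta(y,y)/2+l(y))$, where $\beta\in\sigma$ and $l\in V^*$ kills the kernel of $\beta$. The divisor $\Theta$ is that of the theta function. The Kummer cover is needed to make the fibers reduced.

Put $\mathcal L=\cO_Z(\Theta)$. For $a\in G(S)$, let $t_a$ be the translation by $a$.
\end{para}

\begin{lem}\label{l:square}
Locally on $S$, we have $t_a^*\mathcal L\otimes t_{-a}^*\mathcal L\cong\mathcal L^{2}$.
\end{lem}

\begin{pf}
Define $\alpha_\pm\colon G\times_SZ\to Z$ by $(a,x)\mapsto x\pm a$. Put $\mathcal N=\alpha_+^*\mathcal L\otimes\alpha_-^*\mathcal L\otimes\pr_2^*\mathcal L^{-2}$, and let $\mathcal N_0$ be its restriction to $G\times0$. It is enough to show that $\mathcal N':=\mathcal N\otimes\pr_1^*\mathcal N_0^{-1}$ is trivial.

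Over $U$ it is trivial by the theorem of the square. The scheme $G\times_SZ$ is log regular, hence normal. So $\mathcal N'\cong\cO(D)$ for a divisor $D$ supported over $S-U$. As $\pr_2$ is smooth with geometrically irreducible fibers, $D=\pr_2^*D'$ for a Weil divisor $D'$ on $Z$. Restricting to $0\times Z$ shows that $D'$ is Cartier and that $\cO(D')\cong\mathcal N'|_{0\times Z}$. The last bundle is trivial.
\end{pf}

\begin{prop}\label{p:up}
K\'et locally on $S$, there is a log curve of genus $1+2^{g-1}(g-1)\,g!$ which generates $A$.
\end{prop}

\begin{pf}
Take $Z$ and $\Theta$ as in \ref{model}, and work \'etale locally around a point $s\in S(\C)$.

Let $x\in Z_s$. By (c) and the irreducibility of $G_s$, neither $x+a$ nor $x-a$ lies on $\Theta$ for general $a\in G_s$. Such an $a$ extends to a section of $G$. By Lemma \ref{l:square}, we obtain finitely many sections of $\mathcal L^2$ on $Z$ with no common zero on $Z_s$. They define a morphism from $Z_s$ to a projective space, which is finite because $\mathcal L$ is ample.

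Let $C\subset Z$ be the zero scheme of $g-1$ general $\C$-linear combinations of these sections, with the induced log structure. By Bertini's theorem, the $g-1$ equations meet each orbit in $Z_s$ transversally. At a point of $C_s$, the Lie algebra of $G$ acts by log derivations and maps onto the tangent space of the orbit. Hence the differentials of the equations are linearly independent in the fiber of $\omega^1_{Z/S}$. After shrinking $S$, the morphism $C\to S$ is therefore log smooth, with $\omega^1_{C/S}$ of rank one.

By (a), it is also proper, vertical, and saturated. So it is flat, with reduced fibers of dimension one. Over $U$ the fibers are complete intersections of ample divisors in abelian varieties, and hence connected. Since $U$ is dense and $S$ is normal, all fibers are connected. Thus $C$ is a log curve. By adjunction over $U$, its genus $h$ satisfies
$$2h-2=(g-1)\,(2\Theta)^g=2^g(g-1)\,g!.$$

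Let $O\subset Z_s$ be an open orbit. The curve $C_s\cap O$ is the inverse image of a general linear subspace under a quasi-finite morphism from $O$ to a projective space. By \cite{FL} Theorem 1.1, it is connected and its fundamental group maps onto that of $O$. A nonzero invariant $1$-form on a semiabelian variety has a nonzero period. So it does not vanish identically on $C_s\cap O$. Thus $\Lie(G_s)^*\to H^0(C_s,\omega^1_{C_s/s})$ is injective. This map is the fiber at $s$ of a map of vector bundles, so it is also injective at nearby points.
\end{pf}

\begin{para}\label{pf1}
We prove Theorem \ref{t:moduli} (1). The existence and the upper bound are Proposition \ref{p:up}. The fan $\Sigma$ contains a principal cone of rank $g$. Every k\'et covering of $S_\Sigma$ has a point with this monodromy cone, and a generating morphism is nonconstant there. So Theorem \ref{t:main} gives the lower bound.
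\end{para}

\section{Families of smooth curves}\label{s:smooth}

We end with a form of the lower bounds which involves no log structure.

\begin{para}
Let $R=\C[[t_1,\ldots,t_d]]$ and $U=\Spec(R[1/t_1\cdots t_d])$. Let $A$ be a principally polarized abelian scheme of dimension $g\ge2$ over $U$. Assume that it extends to a semiabelian scheme over $R$ whose closed fiber is a torus.

By \cite{FC} Chapter III, $A$ is the quotient of a torus by a lattice $Y$ of periods. The orders of the periods along the divisors $t_k=0$ give a form $b$ as in \ref{cone}, with $P=\N^d$. The cone $\sigma(A)$ is spanned by the monodromy forms around these divisors.

The basic example is the universal family over the completion of the second Voronoi compactification at a point given by a principal cone.
\end{para}

\begin{thm}\label{t:smooth}
Assume that $\sigma(A)$ contains a unimodular principal cone. Let $C\to U$ be a smooth proper family of connected curves of genus $h\ge2$, and let $f\colon C\to A$ be a nonconstant morphism. On a geometric fiber, with $\theta$ the class of the polarization, we have
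$$f_*[C]=m\,\frac{\theta^{g-1}}{(g-1)!}$$
for an integer $m$. Both $h$ and $m$ are greater than $g!/4^g$.
\end{thm}

\begin{pf}
Adjoining roots of the $t_k$ does not change $\sigma(A)$. By the stable reduction theorem and Abhyankar's lemma, we may thus assume that $C$ has stable reduction at the generic point of each divisor $t_k=0$. By de Jong and Oort \cite{dJO}, a smooth family over the complement of a normal crossing divisor in a regular scheme extends to a stable family if it does so at the generic points of the divisor. So $C$ extends to a stable curve over $R$.

Let $\Gamma$ be the dual graph of the closed fiber. The smoothing parameter of a node $e$ is invertible on $U$, so it is a unit times a monomial $t^{\ell_e}$. The character group and the period lattice of the Jacobian $J$ are both $H_1(\Gamma,\Z)$, and the orders of its periods are given by $\sum_ec_ec'_e\ell_e$ (\cite{FC} III.8).

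Let $\psi\colon J\to A$ be induced by $f$. By the functoriality of degeneration data (\cite{FC} III.7), the first paragraph of the proof of Proposition \ref{p:trop} applies to $\psi$. It gives a nonconstant integral tropical curve. By Lemma \ref{l:scalar} and Theorem \ref{t:graph}, we have $h\ge b_1(\Gamma)>g!/4^g$, and $\mu$ is an integer $m\ge N(g)>g!/4^g$.

Identify $A$ and $J$ with their duals. Then $z$ and $\pi$ are the maps of period lattices induced by $\psi^\vee$ and $\psi$. An endomorphism of $A$ is determined by its action on $Y$, so $\psi\circ\psi^\vee=m$. This is equivalent to the stated formula for $f_*[C]$ (\cite{BL} \S12.2).
\end{pf}

For comparison, an intersection of $g-1$ theta divisors has $m=(g-1)!$, and the curves of Proposition \ref{p:up} have $m=2^{g-1}(g-1)!$.

\begin{rem}\label{r:blowup}
Blowing up the base subdivides the monodromy cone, and this weakens the bounds. Suppose that a principal cone of rank $g$ is modified by $k\le g-2$ successive star subdivisions, as happens when closed strata are blown up. At each step, one of the new maximal cones keeps all but at most one of the rays of the previous maximal cone. If the ray of $a_{ij}^2$ is lost, discard the index $j$. So some maximal cone still contains a principal cone of rank $g-k$. By Theorem \ref{t:graph}, the genus is greater than $(g-k)!/4^{g-k}$ at the corresponding point.

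A sufficiently fine subdivision has no cone containing a principal cone of rank two, and Theorem \ref{t:graph} says nothing about it. This is why the present method does not determine the least genus of a curve on a very general abelian variety.
\end{rem}

\end{document}
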